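\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\sgn{\mathop{\rm sgn}}\def\st{\mathop{\rm st}}
\def\saw#1{(\!(#1)\!)}
\begin{document}

\centerline{\bf On the three-body functional equation}
\medskip
\centerline{\bf without regularity assumptions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}\medskip\noindent
We find all complex-valued solutions of the equation
\[ (f(x)+g(y)+h(z))^2=F(x)+G(y)+H(z),\qquad x+y+z=0, \]
on an arbitrary abelian group, assuming neither regularity nor nondegeneracy.
We also find all measurable functions that satisfy it almost everywhere on
$\R^d$. As an application, we list the factorized wave functions for any
number of different particles on a line with pairwise interaction.
\bigskip

\noindent A functional equation with several unknown functions is usually
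solved by differentiation, and the answer is then only as general as the
smoothness that was assumed. This paper is devoted to the equation
\begin{equation}\label{main}
\bigl(f_1(x_1)+f_2(x_2)+f_3(x_3)\bigr)^2=F_1(x_1)+F_2(x_2)+F_3(x_3),
\end{equation}
where $x_1+x_2+x_3=0$. It extends the identity of Frobenius and Stickelberger
[FS 1880], and it decides when three different particles with pair forces
have a ground state of product form. Buchstaber and Perelomov [BP 1996]
found its meromorphic solutions.

We solve (\ref{main}) for arbitrary functions on an arbitrary abelian group,
and for measurable functions on $\R^d$. The second setting allows poles and
contains the theorem of [BP 1996]. In the Appendix we also remove the
restriction to three particles.

\bigskip
{\bf 1.} We begin with the origin of the equation. Take $n$ particles with
masses $m_j>0$, total mass $m$, and wave function
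$\Psi=\prod_{j<k}\psi_{jk}(x_j-x_k)$. Put
$\psi_{jk}'/\psi_{jk}=m_jm_kf_{jk}$ and $f_{kj}(x)=-f_{jk}(-x)$. With $f_{jk}$
evaluated at $x_j-x_k$, we have
\begin{gather}
\frac1\Psi\sum_j\frac1{m_j}\frac{\partial^2\Psi}{\partial x_j^2}
=\sum_{j<k}\bigl((m_j+m_k)f_{jk}'+m\,m_jm_kf_{jk}^2\bigr)-W,\label{schr}\\
W=\sum_{j<k<l}m_jm_km_l\,(f_{jk}+f_{kl}+f_{lj})^2.\label{W}
\end{gather}
For $n=3$, the requirement that $W$ be a sum of pair potentials is
equation (\ref{main}).

Identical particles were treated by Sutherland [Su 1975] and Calogero
[Ca 1975]. For three different particles, the main theorem of [BP 1996] says
that meromorphic solutions with poles have the form
$f_i(x)=\alpha\zeta(x-a_i)+\beta x+\gamma_i$. That paper also lists the entire
solutions. Braden and Byatt-Smith [BBS 1999] weakened analyticity to
differentiability: they solved the determinant equation that (\ref{main})
implies for the $f_i'$, assuming the $f_i'$ three times differentiable. This
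is the most general earlier classification known to us.

Some examples outside these results are familiar. Discontinuous solutions,
such as the sign function, give product ground states for contact forces
[Mc 1964], [LLP 2006]. Elliptic and trigonometric product states with
arbitrary masses appear in [La 2010], and a recent catalogue of models of
distinguishable particles is [SC 2026]. Our purpose is to give complete lists.

Our proof starts, like that of [BP 1996], by subtracting two copies of
(\ref{main}) with the same $x_3$. The relations obtained in Lemma 8 resemble
the equations of genus one curves in [LP 2019], although no result of that
paper is needed. Lemma 10 is related to the study of two-valued Cauchy
differences [Fo 1982], and it uses Rieger's idea of representing a cyclic
order by a quotient of an ordered group (see [Fu 1963]).

\bigskip
{\bf 2.} We consider (\ref{main}) in two settings.
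\begin{description}
\item[(A)] $A$ is any abelian group, $f_i,F_i:A\to\C$ are any functions, and
(\ref{main}) holds for all triples with zero sum.
\item[(M)] $A=\R^d$, the six functions are Lebesgue measurable, and
(\ref{main}) holds almost everywhere. Functions that agree almost everywhere
are identified, and homomorphisms are understood to be continuous.
\end{description}
Two solutions are {\em equivalent} if they are related by a permutation of
the indices and a transformation (cf.\ [BP 1996], Lemma 2)
\begin{equation}\label{sym}
\begin{aligned}
f_i(x)&\to\alpha f_i(x+t_i)+\mu(x)+\gamma_i,\\
F_i(x)&\to\alpha^2F_i(x+t_i)+2\alpha\gamma f_i(x+t_i)+\nu(x)+\delta_i.
\end{aligned}
\end{equation}
Here $\alpha\ne0$, the functions $\mu,\nu$ are additive, $\sum t_i=0$,
$\sum\gamma_i=\gamma$ and $\sum\delta_i=\gamma^2$. We often use Pexider's
observation: if maps $u_i$ into an abelian group satisfy $\sum u_i(x_i)=0$ on
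triples with zero sum, then $u_i=\varphi+a_i$, with $\varphi$ a homomorphism
and $\sum a_i=0$. In particular the $f_i$ determine the $F_i$ up to
$\nu+\delta_i$, so it suffices to list the $f_i$.

Two special functions are needed. For a lattice $\Lambda\subset\C$, let $Z$
be the Weierstrass function $\zeta$ minus the $\R$-linear function that makes
the difference $\Lambda$-periodic. For a totally ordered abelian group
$\Gamma$ containing $\Z$ as a cofinal subgroup, let
$\st u=\lim\lfloor nu\rfloor/n$. This is a homomorphism $\Gamma\to\R$, and
\[ \saw u=\st u-\tfrac12\bigl(\lfloor u\rfloor+\lceil u\rceil\bigr) \]
is an odd function on $\Gamma/\Z$. For $\Gamma=\R$ it is the usual sawtooth.

\medskip
{\bf Theorem.} {\em In setting} (A), {\em the solutions of} (\ref{main})
{\em are, up to equivalence, exactly the following. Throughout,
$\sum a_i=0$, $\sum b_i=0$ and $c_1c_2c_3=1$.}
\begin{description}
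\item[I.] $f_1$ {\em is arbitrary and} $f_2=f_3=0$.
\item[II.] $f_i=\alpha\ell^2+\beta_i\ell$, {\em where $\ell:A\to\C$ is
additive.}
\item[III.] $f_i=\alpha_i\chi$, {\em where $\chi:A\to\C^*$ is a homomorphism.}
\item[IV.] $f_i=Z(\varphi+a_i)$, {\em where $\varphi:A\to\C/\Lambda$ is a
homomorphism and $a_i\notin\varphi(A)$.}
\item[V.] $f_i=1/(\ell+a_i)$ {\em on a subgroup $B$ and $f_i=0$ outside $B$,
where $\ell:B\to\C$ is additive and $a_i\notin\ell(B)$.}
\item[VI.] $f_i=\saw{\theta+b_i}+\rho_i$, {\em where $\theta:A\to\Gamma/\Z$ is
a homomorphism with kernel $B$, $b_i\in\Gamma/\Z$, the $\rho_i$ vanish
outside $B$, and one of three cases holds:}

(a) {\em no $b_i$ lies in $\theta(A)$, and all $\rho_i=0$;}

(b) {\em $b_1=0$, $b_2\notin\theta(A)$, $\rho_2=\rho_3=0$, and $\rho_1$ is
arbitrary on $B$;}

(c) {\em all $b_i=0$, and $\rho_i=\frac12(c_i\chi+1)/(c_i\chi-1)$ on $B$,
where $\chi:B\to\C^*$ is a homomorphism and $c_i\notin\chi(B)$.}
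\end{description}
{\em In setting} (M), {\em the solutions are, up to equivalence, exactly those
of types} I--III {\em and}
\begin{align}
f_i&=\phi(\ell+a_i),&\phi(u)&=\zeta(u),\ \coth u\ \hbox{ \em or }\ 1/u,
\label{mer}\\
f_i&=\phi(\lambda+b_i),&\phi(u)&=\sgn u\ \hbox{ \em or }\ \saw u,\label{step}
\end{align}
{\em where $\ell:\R^d\to\C$ and $\lambda:\R^d\to\R$ are nonzero $\R$-linear
maps, $a_i\in\C$ and $b_i\in\R$.}

\medskip
{\bf Proof.} Put $S=\sum f_i(x_i)$. We first check that the listed functions
are solutions. Type I is clear. Type II follows from the identities
\[ 2u_1u_2=u_3^2-u_1^2-u_2^2,\quad
u_1\sum u_i^2=2u_1^3-\tfrac23\sum u_i^3,\quad
\Bigl(\sum u_i^2\Bigr)^2=2\sum u_i^4, \]
valid when $\sum u_i=0$. Type III follows from
$\chi(x_1)\chi(x_2)=\chi(-x_3)$. For IV take $F_i=\wp(\varphi+a_i)$ [FS 1880],
and for V take $F_i=f_i^2$.

If $\sum u_i=0$ in $\Gamma/\Z$, then $\sum\saw{u_i}$ equals $0$ when some
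$u_i=0$ and $\pm\frac12$ otherwise. Hence $S^2$ depends only on $x_1$ in VI(a)
and VI(b). In VI(c) we have $\sum_{i<j}\rho_i\rho_j=-\frac14$ when all
$x_i\in B$, and we take $F_i=\rho_i^2-\frac16$ on $B$ and $F_i=\frac1{12}$
elsewhere. The same identities cover (\ref{mer}), and in (\ref{step}) the
square $S^2$ is constant almost everywhere.

The converse takes several steps, and we treat both settings together. In
(M), each identity is meant for every fixed value of the shifts $r,s,t$ and
almost all values of the variables. We use without comment Fubini's theorem,
the continuity of translations in measure, and the continuity of measurable
homomorphisms.

Write $\tau_tf(x)=f(x+t)$ and $\Delta_t=\tau_t-1$. A bar denotes the class of
a function modulo constants, and $\langle\cdots\rangle$ denotes a linear span.
The {\em rank} of $f$ is the dimension of the span of all $\Delta_t\bar f$.
Put $N(f)=\{t:\Delta_t\bar f=0\}$. This is a subgroup, and it equals $A$
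exactly when $f$ is {\em affine}, that is, additive up to a constant. In (M)
it is closed, so it is a null set unless $f$ is affine.

\medskip
{\bf Lemma 1.} (i) {\em Up to an affine summand, a function of rank one is
$\alpha\chi$ or $\ell^2$, with $\chi$ and $\ell$ as in the Theorem.}

(ii) {\em If $f$ is not affine and $\Delta_tD\in\langle1,\Delta_tf\rangle$ for
all $t\notin N(f)$, then $D-cf$ is affine for some constant $c$.}

{\bf Proof.} In (ii), write $\Delta_t\bar D=c_t\Delta_t\bar f$. The complement
of a proper subgroup generates $A$, so it suffices to show that $c_t$ is
constant. If $\Delta_s\bar f$ and $\Delta_t\bar f$ are independent, the
identity $\Delta_s-\Delta_t=\tau_t\Delta_{s-t}$ gives $c_s=c_{s-t}=c_t$. This
settles rank at least two. For $f=\chi$ or $f=\ell^2$ we use
$c_s\Delta_s\Delta_tf=c_t\Delta_s\Delta_tf$ and $\Delta_s\Delta_tf\ne0$.

If the differences of $\bar f$ span a line $\C\bar e$, then
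$\tau_te=\chi(t)e+\ell(t)$ with $\chi$ a homomorphism. For $\chi=1$ the
function $\ell$ is additive and $\bar e=\bar\ell$. For $\chi\ne1$,
commutativity makes $\ell$ proportional to $\chi-1$, so $\bar e$ is
proportional to $\bar\chi$. Now (i) follows from the cases $\ell^2$ and $\chi$
of (ii), and it completes the proof of (ii). $\Box$

\medskip
{\bf Lemma 2.} {\em If some $f_i$ is affine, or if all three have rank one,
then the solution is equivalent to one of type} I, II {\em or} III.

{\bf Proof.} In the first case we may take $f_3=0$. Then
$f_1(x)f_2(y)=\Phi_1(x)+\Phi_2(y)+\Phi_3(x+y)$, whence
$\tau_t\bar f_1\otimes\bar f_2=\bar f_1\otimes\tau_t\bar f_2$. If $f_1$ or
$f_2$ is constant, we have type I. Otherwise $\tau_t\bar f_i=\chi(t)\bar f_i$
for $i=1,2$. For $\chi\ne1$ this gives type III. For $\chi=1$ we may take
$f_1,f_2$ additive. They are proportional because
$f_1(s)f_2(t)=\Delta_s\Delta_t\Phi_3$ is symmetric, and we have type II.

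In the second case write $f_i=\alpha_i\chi_i+g_i$ by Lemma 1, with $g_i$ a
polynomial in additive functions. Let $\Pi_i$ be the group of triples with
zero sum and $x_i=0$. The function $T=\sum_{i<j}f_i(x_i)f_j(x_j)$ is
annihilated by $\Delta_{\pi_1}\Delta_{\pi_2}\Delta_{\pi_3}$ for all
$\pi_i\in\Pi_i$. Expand $T=\sum\psi\,T_\psi$, with distinct characters $\psi$
and polynomials $T_\psi$. Each summand is annihilated separately, and
$\Delta_\pi$ is injective on the polynomial multiples of $\psi$ when
$\psi(\pi)\ne1$.

Suppose $\alpha_1\ne0$, so that $\chi_1\ne1$. The character $\psi=\chi_1(x_1)$
is nontrivial on $\Pi_2$ and $\Pi_3$. Hence
$T_\psi=\alpha_1(g_2(x_2)+g_3(x_3))+{\rm const}$ is $\Pi_1$-invariant. So
$g_2,g_3$ are affine with the same additive part, and $\alpha_2\alpha_3\ne0$.
By symmetry $g_1$ has that additive part too. If $\chi_i\ne\chi_j$, then
$\psi=\chi_i(x_i)\chi_j(x_j)$ is nontrivial on all three subgroups, although
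$T_\psi=\alpha_i\alpha_j\ne0$. This is impossible, so we have type III.

There remains $f_i=\ell_i^2+\mu_i$, with $\ell_i\ne0$ and $\mu_i$ additive.
Extend these polynomials to $A\otimes\C$ and replace the three differences by
derivatives. We get a polarized form of the determinant of [BP 1996]:
\[ \sum_{\rm cyclic}\ell_1(r_2)\,\ell_1(r_3)
\bigl(\partial_{r_1}f_2(x_2)-\partial_{r_1}f_3(x_3)\bigr)=0. \]
Take all $r_i=r$ and all $x_i$ proportional to $r$. Then
$\ell_1^2(\ell_2^2-\ell_3^2)$ and its two cyclic shifts are equal. Their sum
is zero, so we may take all $\ell_i=\ell$. Now take $r_1\in\ker\ell$ and
$r_2,r_3\notin\ker\ell$. This gives $\mu_2-\mu_3\in\C\ell$, and by symmetry we
have type II. $\Box$

\medskip
{\em From now on no $f_i$ is affine, and at least one has rank at least two.}
Put $f=f_1$, $g(y)=-f_2(-y)$, $h=f_3$, and $F=F_1$, $G(y)=F_2(-y)$, $H=F_3$.
Equation (\ref{main}) becomes
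\begin{equation}\label{pair}
S=f(x)-g(y)+h(y-x),\qquad S^2=F(x)+G(y)+H(y-x).
\end{equation}
Introduce functions $p_t,e_t$ of $x$ and $q_t,e_t'$ of $y$ by
\[ p_t=\Delta_tf,\quad e_t=\tfrac12(p_t^2-\Delta_tF),\qquad
q_t=\Delta_tg,\quad e_t'=\tfrac12(q_t^2-\Delta_tG). \]
Comparing (\ref{pair}) at $(x,y)$ and $(x+t,y+t)$, we get
\begin{equation}\label{one}
S\,(p_t-q_t)=p_tq_t-e_t-e_t'.
\end{equation}
For two shifts $s,t$, form the column vectors
\[ v=(1,\ p_s,\ p_t)^T,\qquad
\Xi=(p_te_s-p_se_t,\ \ e_t-p_sp_t,\ \ p_sp_t-e_s)^T, \]
and define $v',\Xi'$ in the same way from $q,e'$. Eliminating $S$ between the
two equations (\ref{one}) gives our basic identity
\begin{equation}\label{bil}
\Xi(x)\cdot v'(y)=\Xi'(y)\cdot v(x).
\end{equation}
In particular,
\begin{equation}\label{lin}
\hbox{if $1,q_s,q_t$ are independent, then $\Xi=Mv$ with a constant matrix $M$.}
\end{equation}

{\bf Definition 3.} A solution in setting (A) is {\em reflective} if $S$ is
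constant on some line $x_i={\rm const}$. In (M) no solution is called
reflective.

\medskip
{\bf Lemma 4.} {\em A reflective solution is equivalent to one for which there
is a subgroup $B$ such that $S=\pm\frac12$ when $x_3\notin B$, and $S$ depends
only on $x_3$ when $x_3\in B$.}

{\bf Proof.} We may assume that the line is $x_3=0$, and then that $g=f$ and
$G=-F$. Equation (\ref{pair}) at $(x,x+t)$ and at $(x+t,x)$ reads
\[ (h(t)-p_t)^2=H(t)-\Delta_tF,\qquad (h(-t)+p_t)^2=H(-t)+\Delta_tF. \]
Subtraction shows that $\Delta_tF\in\langle1,p_t\rangle$. By Lemma 1 and
(\ref{sym}) we can make $F=G=0$, so $S^2=H$. Put $B=N(f)$. It remains to prove
that $H$ is a nonzero constant outside $B$.

For $t\notin B$ the function $p_t$ takes exactly the two values
$h(t)\pm\sqrt{H(t)}$, so $H(t)\ne0$. For $s\notin B$ we have
$\Delta_sp_s\ne0$. Otherwise, choosing $r$ with $\Delta_rp_s\ne0$, we would
find that $\Delta_{ns}p_r=n\Delta_rp_s$ is unbounded in $n$. Next, if
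$\Delta_s\Delta_tf$ has a nonzero value, then $s,t\notin B$ and the square of
this value equals both $4H(s)$ and $4H(t)$. Finally, if $s,t\notin B$ and
$\Delta_s\Delta_tf=0$, then $\Delta_{s+t}\Delta_sf=\Delta_sp_s\ne0$, and
likewise for $t$. So $H(s)=H(s+t)=H(t)$. $\Box$

\medskip
In Lemmas 5--9 the solution is assumed not to be reflective.

\medskip
{\bf Lemma 5.} {\em The groups $N(f_i)$ are equal to one group $N$. For
$t\in N$, both $\Delta_tf_i$ and $\Delta_tF_i$ are constants independent
of $i$.}

{\bf Proof.} Let $p_t=c$ be constant. Suppose that $e_t$ is not constant. By
(\ref{one}), $q_t(y)\ne c$ for all $y$, and $f+h(y-\cdot)$ lies in
$\langle1,e_t\rangle$. So $h$ has rank one, the space $\langle1,e_t\rangle$ is
translation invariant, and $f$ has rank one. Interchanging $f_2$ and $f_3$
shows that $f_2$ has rank one as well, which was excluded.

Thus $e_t$ and $\Delta_tF$ are constant. If $q_t(y)\ne c$, then (\ref{one})
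shows that $S$ does not depend on $x$ for this $y$. In (A) the solution would
be reflective. In (M), a set of such $y$ of positive measure would give $N(h)$
positive measure. Hence $q_t=c$. The rest follows by symmetry and from
(\ref{main}). $\Box$

\medskip
The next two lemmas provide enough independent differences.

\medskip
{\bf Lemma 6.} {\em Let $A/N$ be infinite. For any finite-dimensional spaces
of functions $V,V'$ there is $t$ with $p_t\notin V$ and $q_t\notin V'$.}

{\bf Proof.} We first show that all three ranks are infinite. If not, relabel
so that $f$ has finite rank and $g$ has rank at least two. Let
$V_0=\langle1,p_{t_1},\dots,p_{t_k}\rangle$ be the span of $1$ and all $p_t$,
and put $t_0=0$. The orbit $O=\{\tau_t\bar g\}$ is infinite and lies on no
affine line. For $s\notin N$, let $L_s$ be the line through $\bar g$ and
$\tau_s\bar g$.

Suppose that for some $r$ all the points $\tau_{r+t_j}\bar g$ lie off $L_s$.
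By (\ref{lin}), $p_sp_{r+t_j}-e_s\in V_0$ for all $j$. Since $1$ and the
functions $p_{r+t_j}-p_r=\tau_rp_{t_j}$ span $V_0$, we get
$p_sV_0\subset V_0$. Call $s$ bad if there is no such $r$.

If a bad $s$ exists, then finitely many translates of $L_s$ cover $O$. So only
finitely many lines meet $O$ in an infinite set. They are permuted by $A$, and
their common stabilizer $B$ is a proper subgroup of finite index. For any bad
$s'$, both $L_{s'}$ and $\tau_{-s'}L_{s'}$ are such lines. Both contain the
infinite $B$-orbit of $\bar g$, so they coincide. All these lines are
translates of one another, so $s'\in B$.

The elements $s$ with $p_sV_0\subset V_0$ form a subgroup, which is therefore
all of $A$. Hence $V_0$ is a finite-dimensional algebra of functions, and $A$
permutes its minimal idempotents. A subgroup of finite index then fixes $V_0$
pointwise. For $s$ in this subgroup $\Delta_tp_s=\Delta_sp_t=0$ for all $t$,
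so $s\in N$. This contradicts the assumption on $A/N$.

Now suppose that $p_t\in V$ or $q_t\in V'$ for every $t$. Take $t_0=0$ and
independent $p_{t_1},\dots,p_{t_k}$ with $k>\dim V$. For each $t$ the
functions $p_{t+t_j}-p_t$, $j\ge1$, are independent. So for some $j\ge0$ we
have $p_{t+t_j}\notin V$, and then $q_{t+t_j}\in V'$. Thus
$q_t=\tau_{-t_j}(q_{t+t_j}-q_{t_j})$ lies in a fixed finite-dimensional space,
although $g$ has infinite rank. $\Box$

\medskip
Let $A/N$ be finite, of order $n$. Additive functions extend from $N$ to $A$,
so Lemma 5 and (\ref{sym}) allow us to make all six functions $N$-periodic. In
Lemmas 7 and 8 we then assume $N=0$. We have $n\ge3$, since some rank is at
least two.

\medskip
{\bf Lemma 7.} {\em Let $4\le n<\infty$. The Fourier expansion of each $f_i$
omits at most one nontrivial character, and no nontrivial character is omitted
by both $f$ and $g$. Any $n-2$ of the classes $\bar p_t$, $t\ne0$, are
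independent, and the same holds for the $\bar q_t$.}

{\bf Proof.} Write the dual group $\hat A$ additively. Let $E_i$ consist of
$0$ and the support of $\hat f_i$. Each $E_i$ generates $\hat A$, because
$N=0$. For distinct nonzero $\xi,\eta$ and $\{i,j,l\}=\{1,2,3\}$, the
coefficient of $\xi(x_i)\eta(x_j)$ in (\ref{main}) gives
\[ \hat f_i(\xi)\hat f_j(\eta)+\hat f_j(\eta-\xi)\hat f_l(-\xi)
+\hat f_l(-\eta)\hat f_i(\xi-\eta)=0. \]
This has two consequences. The difference set $E_i-E_j$ equals
$E_i\cup(-E_j)$. Also, any $\xi\in E_i$ and $\eta\in E_j$ lying outside $-E_l$
are equal.

Suppose $|E_i|\ge3$. We claim that $\Sigma=E_i-E_l$ equals $\hat A$ and that
$|E_l|\ge n-1$. If $E_i$ or $E_j$ lies in $-E_l$, then $-E_l$ is stable under
adding a generating set, so $E_l=\hat A$. Otherwise $|\Sigma|=|E_l|+1$.
Kneser's theorem [Kn 1953] states that
\[ |\Sigma|\ge|E_i+K|+|-E_l+K|-|K|, \]
where $K$ is the stabilizer of $\Sigma$. As $|E_i|\ge3$, we get $K\ne0$. Then
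$-E_l+K=\Sigma$, so $E_i\subset K$ and $K=\hat A$. This proves the claim.
Since $n-1\ge3$, it now applies to every pair of indices.

Finally, suppose that $\sum c_u\tau_u$ annihilates $\bar f_i$, with
$\sum c_u=0$. Then $u\mapsto c_u$ is a multiple of a single character, so it
vanishes everywhere or nowhere. $\Box$

\medskip
We come to the main step.

\medskip
{\bf Lemma 8.} {\em After a transformation} (\ref{sym}) {\em there are
constants $z_t=-z_{-t}$ and $k_t=k_{-t}$ such that}
\begin{equation}\label{key}
(\Delta_tf_i-z_t)^2=\tau_tF_i+F_i+k_t,\qquad t\notin N,\quad i=1,2,3.
\end{equation}

{\bf Proof.} If $n=3$, relabel so that $f$ has rank two. Call a pair $(s,t)$
{\em good} if $1,p_s,p_t$ are independent and $\Xi=Mv$ for a constant matrix
$M=(M_{ab})_{a,b=0}^2$. This notion involves only $f$ and $F$. For a good pair,
(\ref{bil}) gives
\begin{equation}\label{tr}
\Xi'=M^Tv'.
\end{equation}
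In the finite case every pair of distinct nonzero elements is good. For
$n\ge4$ this follows from Lemma 7 and (\ref{lin}), and for $n=3$ the functions
$1,p_s,p_t$ form a basis. In the infinite case, any two elements outside $N$
have a common good partner by Lemma 6.

Adding $\gamma$ to $h$ and $2\gamma f+\nu+\delta$ to $F$, as in (\ref{sym}),
changes $e_t$ by $-\gamma p_t-\nu(t)/2$. This preserves good pairs and changes
$M_{21}-M_{12}$ by $2\gamma$.

\smallskip
{\em Step 1. The affine lines ${\cal L}_t=\bar e_t+\C\bar p_t$, $t\notin N$,
have a common point.} The last two components of $\Xi$ add up to $e_t-e_s$.
So ${\cal L}_s$ and ${\cal L}_t$ meet in one point when $(s,t)$ is good. This
settles $n=3$. Three lines that meet pairwise and have independent directions
are concurrent. With Lemma 7 this settles $5\le n<\infty$.

In the infinite case, fix a good pair $(s_1,s_2)$ and let $s\notin N$. By
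Lemma 6, choose $t$ and then $t'$ so that each time $\bar p$ and $\bar q$ leave
the spans of those of all the previous elements. The lines of each of the
triples $(s_1,s_2,t)$, $(s_1,t,t')$ and $(s,t,t')$ are concurrent. Hence
${\cal L}_s$ passes through ${\cal L}_{s_1}\cap{\cal L}_{s_2}$.

Let $n=4$, and put $d_u=f(x+u)-f(y+u)$. Subtraction of rows shows that
\[ \det\bigl(1,\ d_u,\ d_u^2-F(x+u)-F(y+u)\bigr)_{u=0,s,t}
=-2\,v(y)^T(M-M^T)\,v(x). \]
So $M_{12}=M_{21}$ if and only if this determinant is a function of $x$ plus a
function of $y$. That property is unchanged when the set $\{0,s,t\}$ is
translated, and all three-element subsets of $A$ are translates of one
another. Thus one choice of $\gamma$ gives $M_{12}=M_{21}$ for all pairs. By
(\ref{tr}), the three lines $(\bar e_t,\bar e_t')+\C(\bar p_t,\bar q_t)$ then
meet pairwise. Their directions are independent, since no nontrivial character
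is omitted by both $f$ and $g$. So they are concurrent, and so are
the ${\cal L}_t$.

\smallskip
{\em Step 2. Equation} (\ref{key}) {\em for $i=1$.} By Step 1,
$e_t=R+z_tp_t+c_t$ with one function $R$ and constants $z_t,c_t$. Equivalently,
\[ p_t^2-\tau_tF-F=2(R-F)+2z_tp_t+2c_t. \]
The substitution $(x,t)\to(x+t,-t)$ preserves the left side and changes the
sign of $p_t$. Hence $\Delta_t(R-F)\in\langle1,p_t\rangle$, and Lemma 1 gives
$R-F=2\gamma f+\nu+\delta$. We may therefore assume $R=F$, with new constants
$z_t,c_t$. This is (\ref{key}) for $i=1$, with $k_t=2c_t+z_t^2$. The same
substitution shows that $z_t$ is odd and $k_t$ is even.

\smallskip
{\em Step 3. The matrix $M$ of each good pair is now symmetric.} Add the
equations just proved for $s$ and $t$, and subtract the one for $t-s$ at the
point $x+s$. We obtain
\[ p_sp_t=F+(z_s+z_{t-s})p_s+(z_t-z_{t-s})p_t+{\rm const}. \]
Therefore $M_{12}=z_{t-s}=M_{21}$. Next let $r\notin N$ and $y=x+r$. Then
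Step 2 says that $(f(x)-f(y)+z_r)^2=F(x)+F(y)+k_r$, which has the form
(\ref{pair}) with $g=f$ and $G=F$. The derivation of (\ref{bil}) applies and
gives $v(x+r)^T(M-M^T)v(x)=0$. In other words, the function
\[ (M_{01}-M_{10})p_s+(M_{02}-M_{20})p_t \]
is invariant under every $r\notin N$. So it is constant, and both coefficients
vanish.

\smallskip
{\em Step 4. The other two functions.} By (\ref{tr}) we now have $\Xi'=Mv'$.
Adding the last two components, we see that
$e_t'-e_s'=z_tq_t-z_sq_s+c_t-c_s$ for good pairs. So $R'=e_t'-z_tq_t-c_t$ is
independent of $t\notin N$, and
\[ (q_t-z_t)^2-\tau_tG-G-k_t=2(R'-G). \]
The left side is invariant under $(y,t)\to(y+t,-t)$, so $R'-G$ is constant.
Since $q_t(y)=(\Delta_tf_2)(-y-t)$, this is (\ref{key}) for $i=2$ up to an
additive constant independent of $t$. The same argument applies to $f_3$.
Adding constants with zero sum to the $F_i$ makes the three discrepancies
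equal, and we absorb their common value into $k_t$. $\Box$

\medskip
{\bf Lemma 9.} {\em Assume} (\ref{key}). {\em There are a cubic
$C:\ Y^2=X^3+aX+b$, possibly singular, and functions $Y_i$ on $A$ with the
following property. For each triple with zero sum, the points
$(F_i(x_i),Y_i(x_i))$ are the intersections, counted with multiplicity, of $C$
with a line of slope $S$.}

{\bf Proof.} Fix one $t\notin N$ and put
\[ P_i^\pm=\Delta_{\pm t}f_i(x_i)\mp z_t,\qquad u_i^\pm=S+P_i^\pm,\qquad
\xi_i=F_i(x_i)-k_t. \]
Write (\ref{main}) at the point $(x_i+t,x_j-t,x_l)$, and eliminate
$F_i(x_i+t)$ and $F_j(x_j-t)$ by (\ref{key}). Using $S^2=\sum\xi_i+3k_t$, we get
\[ u_i^+u_j^-=\xi_l,\qquad \{i,j,l\}=\{1,2,3\}. \]
It follows that $w^\pm=u_i^\pm\xi_i$ does not depend on $i$, that
$\xi_iu_i^+u_i^-=\xi_j\xi_l$, and that $w^+w^-=\xi_1\xi_2\xi_3$. Put
$w=\frac12(w^++w^-)$. Then for every $i$
\begin{align*}
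Y_i&:=S\xi_i-w=-\tfrac12\xi_i(P_i^++P_i^-),\\
\kappa_0&:=\tfrac12(w^+-w^-)=\tfrac12\xi_i(P_i^+-P_i^-),\\
\kappa_1&:=\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1-2Sw=\xi_i(P_i^+P_i^--\xi_i-3k_t).
\end{align*}
The right sides depend only on $x_i$. So $Y_i$ is a function of $x_i$, and
$\kappa_0,\kappa_1$ are constants. Comparison of coefficients gives
\[ \xi^3+3k_t\xi^2+\kappa_1\xi+\kappa_0^2-(S\xi-w)^2
=(\xi-\xi_1)(\xi-\xi_2)(\xi-\xi_3). \]
This is the assertion, with $X=\xi+k_t$. $\Box$

\medskip
Suppose that $C$ is smooth. Uniformize it by $(\wp(u),-\wp'(u)/2)$, and let
$u_i(x_i)\ne0$ in $\C/\Lambda$ be the parameters of the three points. Then
$\sum u_i=0$, so $u_i=\varphi+a_i$. The addition formula
\[ \zeta(u_1)+\zeta(u_2)-\zeta(u_1+u_2)
=-\frac12\,\frac{\wp'(u_1)-\wp'(u_2)}{\wp(u_1)-\wp(u_2)} \]
shows that $S=\sum Z(u_i)$. By Pexider's observation we have type IV. In (M),
$\varphi$ lifts to a linear map $\ell$, and we get (\ref{mer}) with
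$\phi=\zeta$.

Suppose that $C$ has a singular point $(X_0,0)$. After scaling, $3X_0=0$ or
$3X_0=\frac14$. Let $U_i$ be the set of $x$ for which $(F_i(x),Y_i(x))$ is a
smooth point. Put $\rho_i=Y_i/(F_i-X_0)$ on $U_i$ and $\rho_i=0$ elsewhere. A
line through the singular point meets $C$ there at least twice. Therefore
\begin{equation}\label{two}
\hbox{no triple with zero sum has exactly two entries $x_i\in U_i$.}
\end{equation}
If no $x_i$ lies in $U_i$, then $S^2=3X_0$. If exactly one does, then
$S=\sum\rho_i$. If all three do, substitute $X-X_0=\rho^2-3X_0$ and
$Y=\rho(\rho^2-3X_0)$ into the equation of the line. The $\rho_i$ are the
roots of $(\rho-S)(\rho^2-3X_0)={\rm const}$, so
\begin{equation}\label{roots}
S=\sum\rho_i,\qquad \sum_{i<j}\rho_i\rho_j=-3X_0.
\end{equation}
The last relation means $\sum1/\rho_i=0$ when $X_0=0$, and
$\prod(\rho_i+\frac12)/(\rho_i-\frac12)=1$ when $3X_0=\frac14$.

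\medskip
We now finish setting (A). If two of the $U_i$ are nonempty, then by
(\ref{two}) a translation puts $0$ in all three, and then they all equal one
subgroup $B$. When $X_0=0$ we have $S=\sum\rho_i$ everywhere, so we may take
$f_i=\rho_i$. No $U_i$ is empty, since no $f_i$ is affine, and (\ref{roots})
gives type V.

When $3X_0=\frac14$, the functions $s_i=f_i-\rho_i$ satisfy
\begin{equation}\label{half}
\sum s_i(x_i)=\begin{cases}0&\hbox{if $x_i\in U_i$ for some $i$,}\\
\pm\frac12&\hbox{otherwise.}\end{cases}
\end{equation}
Reflective solutions also satisfy (\ref{two}) and (\ref{half}). Indeed, in
Lemma 4 take $U_1=U_2=\emptyset$, $U_3=B$, and $\rho_3=S$ on $B$.

\medskip
{\bf Lemma 10.} {\em Assume} (\ref{two}) {\em and} (\ref{half}) {\em in
setting} (A). {\em There are $\Gamma,\theta,b_i$ as in type} VI, {\em an
additive function $\mu$, and constants $\gamma_i$ with zero sum, such that
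after a permutation and a translation}
\[ s_i=\saw{\theta+b_i}+\mu+\gamma_i,\qquad U_i=\{x:\theta(x)+b_i=0\}. \]
{\em There is one exception. If $b_1=0$ and $b_2\notin\theta(A)$, the two
assertions for $i=1$ are made only outside $\ker\theta$.}

{\bf Proof.} The functions $s_i-\frac12{\bf1}_{A\setminus U_i}$ satisfy
Pexider's equation modulo $\Z$. After subtracting constants with zero sum, all
three reduce to one homomorphism $\psi:A\to\C/\Z$. Consider the group
\[ \tilde A=\{(x,c)\in A\times\C:\ c\bmod\Z=\psi(x)\} \]
and its element $\varepsilon=(0,1)$. The function $J_i(x,c)=c-s_i(x)$ takes
values in $\frac12\Z$, and it is an integer exactly when $x\in U_i$. Put
$\sigma_i=\sgn J_i$. By (\ref{half}), these signs have the following property.

\smallskip
$(*)$ On a triple in $\tilde A$ with zero sum, the three signs are either all
zero or include both $+1$ and $-1$.

\smallskip
Say that $t\in\tilde A$ {\em raises} $\sigma_i$ if $\sigma_i(a+t)>\sigma_i(a)$
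for some $a$, and that it {\em lowers} $\sigma_i$ if $-t$ raises it. No $t$
can raise $\sigma_i$ and lower $\sigma_j$ with $i\ne j$. Indeed, if
$\sigma_1(a+t)>\sigma_1(a)$ and $\sigma_2(b)>\sigma_2(b+t)$, then one of the
triples $(a+t,b,-a-b-t)$ and $(a,b+t,-a-b-t)$ violates $(*)$.

We look for a homomorphism $\vartheta$ from $\tilde A$ to an ordered group,
and elements $b_i$ of that group with zero sum, such that
$\sigma_i=\sgn(\vartheta+b_i)$.

\smallskip
{\bf Case 1.} After a permutation there is $a_0$ with
$\sigma_3(-a_0-b)=-\sigma_2(b)$ for all $b$. By $(*)$, this holds whenever
$\sigma_1(a_0)=0$. Also by $(*)$, $\sigma_1(a_0+t)=1$ if $t$ raises
$\sigma_2$, and $\sigma_1(a_0+t)=-1$ if $t$ lowers it. So no $t$ does both.
The elements that do not lower $\sigma_2$ thus form a semigroup $Q$ with
$Q\cup(-Q)=\tilde A$. Let $\vartheta$ be the projection onto the totally
ordered group $\tilde A/(Q\cap-Q)$, and put $b_1=-\vartheta(a_0)$. Then
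$\sigma_1=\sgn(\vartheta+b_1)$ wherever $\vartheta+b_1\ne0$.

The function $\sigma_2$ is nondecreasing on the ordered group. It vanishes at
no more than one point, since $\sigma_2(b)=\sigma_2(b+t)=0$ implies
$\sigma_1(a_0+t)=0$. If there is such a point, call it $-b_2$. Then $(*)$
gives $\sigma_1=0$ where $\vartheta+b_1=0$. If there is none, let $-b_2$ fill
the cut defined by $\sigma_2$ in an ordered extension. This is the exceptional
case. In both cases $\sigma_3=\sgn(\vartheta-b_1-b_2)$.

\smallskip
{\bf Case 2.} Case 1 does not occur, so no $\sigma_i$ vanishes. Suppose that
$t$ both raises and lowers $\sigma_1$. Then $t$ is a period of $\sigma_2$.
Choosing $a_0$ with $\sigma_1(a_0)\ne\sigma_1(a_0+t)$ and using $(*)$, we
arrive at Case 1. So this does not happen for any $\sigma_i$. The elements
that lower none of the $\sigma_i$ therefore form a semigroup $Q$ with
$Q\cup(-Q)=\tilde A$. Define $\vartheta$ as before. All three $\sigma_i$ are
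nondecreasing on the ordered quotient.

If $\sigma_i(l_i)=-1$ and $\sigma_i(r_i)=1$ for all $i$, then
$\sum l_i<0<\sum r_i$, by monotonicity and $(*)$. So the divisible hull
contains elements $b_i$ with $l_i<-b_i<r_i$ and $\sum b_i=0$. By the
compactness theorem, some ordered extension contains one triple $b_i$ that
works for all such $l_i,r_i$.

\smallskip
In both cases $J_i(a+k\varepsilon)=J_i(a)+k$ for $k\in\Z$. Hence
$\vartheta(\varepsilon)>0$, and every $\vartheta(a)$ and $b_i$ lies between two
multiples of $\vartheta(\varepsilon)$. Let $\Gamma$ be the convex hull of
these multiples, identify $\vartheta(\varepsilon)$ with $1$, and put
$\theta=\vartheta\bmod\Z$. The signs of all $J_i(a)+k$ determine $J_i(a)$, so
$J_i=\frac12(\lfloor\vartheta+b_i\rfloor+\lceil\vartheta+b_i\rceil)$, with the
stated exception. This is the required formula, with
$\mu(x)=c-\st\vartheta(x,c)$. Finally, a translation makes $b_i=0$ whenever
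$b_i\in\theta(A)$. $\Box$

\medskip
In Lemma 10, none, one or all three of the $b_i$ lie in $\theta(A)$. The first
two possibilities give VI(a) and VI(b). In the third, $U_i=\ker\theta$ for all
$i$, and (\ref{roots}) gives VI(c). This proves the Theorem in setting (A).

It remains to treat a singular cubic in setting (M). Suppose that $U_1$ has
positive measure. By (\ref{two}), $U_3=-x_1-U_2$ up to null sets for almost all
$x_1\in U_1$. The closed group of translations preserving $U_2$ thus has
positive measure. So $U_2,U_3$ are both null or both of full measure. If they
are null, then $S=\rho_1(x_1)$ for $x_1\in U_1$, and $N(f_2)$ has positive
measure, which is impossible. Hence either all $U_i$ have full measure or all
are null.

In the first case (\ref{roots}) gives (\ref{mer}) with $\phi=1/u$ or
$\coth u$. In the second case $S^2=3X_0$ almost everywhere. Since the $f_i$
are not affine, $S=\pm\frac12$. By Pexider's observation modulo $\Z$ and
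(\ref{sym}), we may assume that the $f_i$ take values in $\frac12+\Z$.

Say that $t$ raises or lowers $f_i$ if it does so on a set of positive
measure. These are open conditions on $t$. For $i\ne j$ we have
$|\Delta_tf_i(x)-\Delta_tf_j(y)|\le1$, so no $t$ raises $f_i$ and lowers $f_j$.
No $t$ both raises and lowers $f_i$ either, because $f_j$ would then have an
open set of periods. So the elements that lower none of the $f_i$ form a closed
semigroup $Q\ne\R^d$ with $Q\cup(-Q)=\R^d$. If $kt\in Q$ for a positive
integer $k$, then $t\in Q$, since otherwise $-t\in Q$ and $t=kt+(k-1)(-t)$.
Thus $Q$ is a convex cone, and hence a half-space $\{\lambda\ge0\}$.

It follows that $f_i=\phi_i(\lambda)$, with $\phi_i$ nondecreasing,
nonconstant and $(\frac12+\Z)$-valued. Every jump has size $1$. A triple of
reals with zero sum cannot contain exactly two jump points of the respective
$\phi_i$, since $S$ would take three values nearby. So the three discrete sets
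of jumps satisfy (\ref{two}). After a translation and a rescaling of
$\lambda$, they all equal $\{0\}$ or all equal $\Z$. This gives (\ref{step}),
and the proof of the Theorem is complete. $\Box$

\medskip
{\bf Corollary 11.} {\em Let a measurable solution on $\R$ have at least two
nonaffine $f_i$. Then either all $f_i$ agree almost everywhere with functions
meromorphic on $\C$, or the solution is equivalent to} (\ref{step}).

\medskip
For $\R^2=\C$, a solution whose three functions are meromorphic with poles
must be equivalent to (\ref{mer}). The Cauchy--Riemann equations then force
$\ell$ and $\mu$ to be complex linear. This recovers the main theorem of
[BP 1996].

\bigskip
\centerline{\bf Appendix}
\medskip

We return to $n\ge3$ particles with arbitrary masses, and determine when the
term $W$ in (\ref{schr}) reduces to pair potentials. Jumps of $f_{jk}$ produce
contact forces in (\ref{schr}). We do not discuss the normalizability
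of $\Psi$.

\medskip
{\bf Theorem.} {\em Let $f_{jk}:\R\to\C$ be measurable, with
$f_{kj}(x)=-f_{jk}(-x)$. The function} (\ref{W}) {\em equals almost everywhere
a sum of measurable functions of the differences $x_j-x_k$ if and only if the
particles can be divided into clusters so that}
\[ f_{jk}(x)=g_{jk}(x)+\beta_{IJ}\,x+\gamma_{jk},\qquad j\in I,\ k\in J. \]
{\em Here $\beta_{IJ}=\beta_{JI}$ and $\gamma_{jk}=-\gamma_{kj}$ are arbitrary
constants, and $g_{jk}=0$ for particles in different clusters. Each cluster,
suitably numbered $1,\dots,r$ with indices modulo $r$, is of one of four
kinds.}
\begin{description}
\item[1.] $r\le2$, {\em and $g_{12}$ is arbitrary if $r=2$.}
\item[2.] $r=3$ {\em and} $g_{j,j+1}=\alpha x^2+\beta_jx$.
\item[3.] $r\ge3$, $g_{j,j+1}=\alpha_je^{\lambda x}$, {\em and $g_{jk}=0$ for
$k\ne j\pm1$.}
\item[4.] $r\ge3$ {\em and} $g_{jk}=\alpha\,\phi(\lambda x+a_j-a_k)$, {\em with
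$\phi$ as in} (\ref{mer}) {\em or} (\ref{step}) {\em and $\lambda\ne0$. In the
case} (\ref{step}), {\em $\lambda$ and the $a_j$ are real.}
\end{description}

{\bf Proof.} We first show that $W$ is a sum of pair potentials only if every
triple $(f_{jk},f_{kl},f_{lj})$ solves (\ref{main}). The converse is obvious.
Write the term of $W$ with indices $1,2,3$ as $T(x,y)$, where $x=x_1-x_3$ and
$y=x_2-x_3$. In the assumed identity, replace $x_3$ by $x_3-t$ and subtract.
Every surviving term other than $T$ involves at most one of $x_1,x_2$. Fixing
generic $x_3,\dots,x_n$, we get
\[ T(x+t,y+t)-T(x,y)=a_t(x)+b_t(y), \]
where $a_t$ is measurable and unique up to a constant.

The pairs $(t,a_t)$ form a closed subgroup of the semidirect product of $\R$
with the space of measurable functions, under local convergence in measure.
This subgroup is an extension of $\R$ by $\C$, hence a Lie group. A
one-parameter subgroup of it gives a continuous choice with
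$a_{s+t}=a_s+\tau_sa_t$. Take a jointly measurable version and a generic
$x_0$, and put $F(x_0+s)=a_s(x_0)$. Then $a_t=\Delta_tF$, and in the same way
$b_t=\Delta_tG$. So $T-F(x)-G(y)$ depends only on $y-x$, as required.

Join $j$ and $k$ by an edge when $f_{jk}$ is not affine. By the main Theorem,
three particles give a solution of (\ref{main}) exactly in the following
situations.
\begin{itemize}
\item They span no edge.
\item They span one edge, and the two affine functions have equal slopes.
\item They span two edges, and the solution is equivalent to type III.
\item They span three edges, and the solution is equivalent to type II or III,
or to (\ref{mer}) or (\ref{step}).
\end{itemize}
The systems in the statement satisfy these conditions.

Conversely, take the connected components of the graph as clusters. The
one-edge rule shows that the slope between two different clusters depends only
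on those clusters. Consider a cluster with at least three particles. Adjacent
edges belong to the same family, so all its edges do.

If the edges are quadratic or exponential, then two edges $f_{kj},f_{kl}$ at a
vertex $k$ have opposite nonzero leading coefficients or exponents,
respectively. So no vertex has degree three, and the cluster is a path or a
cycle. In the quadratic case it is a triangle, which is kind 2. In the
exponential case, the three linear terms agree in any triple containing two
edges. The one-edge rule carries this common value to all other pairs of the
cluster. This is kind 3.

In the remaining case adjacent edges close into triangles, so the cluster is a
complete graph. On each triangle $f_{jk}(x)=\Phi(x+a_{jk})+{\rm const}$, where
$\Phi(x)=\alpha\phi(\lambda x)+\beta x$ is odd and $a_{jk}+a_{kl}+a_{lj}=0$.
The singular points of $\Phi$, its complex poles or its jumps, form a group
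$\Lambda$. Translation by an element of $\Lambda$ changes $\Phi$ by a
constant. Hence $f_{jk}$ determines $\Phi$, and it determines $a_{jk}$ modulo
$\Lambda$. So $\Phi$ is common to the whole cluster, and
$a_{jk}\equiv a_{j1}-a_{k1}$ modulo $\Lambda$, with $a_{11}=0$. This is
kind 4. $\Box$

\begin{thebibliography}{BBS 1999}

\bibitem[BBS 1999]{BBS} Braden H.W. and Byatt-Smith J.G.B., {\em On a
functional differential equation of determinantal type}, Bull. London Math.
Soc. {\bf 31} 463--470; math/9804082

\bibitem[BP 1996]{BP} Buchstaber V.M. and Perelomov A.M., {\em On the
functional equation related to the quantum three-body problem}, Amer. Math.
Soc. Transl. (2) {\bf 175} 15--34; math-ph/0205032

\bibitem[Ca 1975]{Ca} Calogero F., {\em One-dimensional many-body problems
with pair interactions whose exact ground-state wave function is of product
type}, Lett. Nuovo Cimento {\bf 13} 507--511

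\bibitem[Fo 1982]{Fo} Forti G.L., {\em On an alternative functional equation
related to the Cauchy equation}, Aequationes Math. {\bf 24} 195--206

\bibitem[FS 1880]{FS} Frobenius G. and Stickelberger L., {\em \"Uber die
Addition und Multiplication der elliptischen Functionen}, J. Reine Angew.
Math. {\bf 88} 146--184

\bibitem[Fu 1963]{Fu} Fuchs L., {\em Partially Ordered Algebraic Systems},
Pergamon Press

\bibitem[Kn 1953]{Kn} Kneser M., {\em Absch\"atzung der asymptotischen Dichte
von Summenmengen}, Math. Z. {\bf 58} 459--484

\bibitem[La 2010]{La} Langmann E., {\em Source identity and kernel functions
for elliptic Calogero--Sutherland type systems}, Lett. Math. Phys. {\bf 94}
63--75; arXiv:1003.0857

\bibitem[LLP 2006]{LLP} Langmann E., Laptev A. and Paufler C., {\em Singular
factorizations, self-adjoint extensions and applications to quantum many-body
physics}, J. Phys. A {\bf 39} 1057--1071

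\bibitem[LP 2019]{LP} Lekili Y. and Polishchuk A., {\em A modular
compactification of ${\cal M}_{1,n}$ from $A_\infty$-structures}, J. Reine
Angew. Math. {\bf 755} 151--189; arXiv:1408.0611

\bibitem[Mc 1964]{Mc} McGuire J.B., {\em Study of exactly soluble
one-dimensional $N$-body problems}, J. Math. Phys. {\bf 5} 622--636

\bibitem[SC 2026]{SC} Sasmal N. and del Campo A., {\em Taxonomy of integrable
and ground-state solvable models: Jastrow wave functions on graphs and parent
Hamiltonians}, arXiv:2602.22315

\bibitem[Su 1975]{Su} Sutherland B., {\em Exact ground-state wave function for
a one-dimensional plasma}, Phys. Rev. Lett. {\bf 34} 1083--1085

\end{thebibliography}
\end{document}
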